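# A Short Proof of Fixed-Parameter Tractability for General Factors in Bipartite Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

In the general factor problem every vertex of a graph carries a list of permitted degrees, and one looks for a spanning subgraph that respects all the lists. Gutin, Kim, Soleimanfallah, Szeider and Yeo proved that on bipartite graphs with parts $U$ and $V$ the problem is fixed-parameter tractable in $k=|V|$, provided that the lists on $U$ are singletons. Their algorithm is doubly exponential in $k$.

We give a short proof that counts degree vectors instead of searching for a factor. The algorithm is a single inclusion–exclusion recurrence over the subsets of $V$, and the only outside result it needs is the max-flow min-cut theorem. On a graph with $n$ edges the recurrence takes time $3^k n^{O(1)}$, which drops to $2^k n^{O(1)}$ when partial sums are stored. We also shorten the proof of the companion result that lists of length two on $U$ make the problem W[1]-hard.

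## 1 Introduction

Many matching and assignment problems ask for a subgraph with restricted degrees. In the following formulation, due to Lovász [12], the restriction at each vertex is arbitrary.

> GENERAL FACTOR
>
> *Instance:* A graph $G$ and a list $K(w)\subseteq\{0,\dots,d(w)\}$ for every vertex $w$.
>
> *Question:* Does $G$ have a spanning subgraph in which the degree of every vertex $w$ lies in $K(w)$?

The problem is NP-complete, even on bipartite graphs; see Cornuéjols [4]. Gutin, Kim, Soleimanfallah, Szeider and Yeo [10] studied bipartite graphs with one small side and proved the following.

> On bipartite graphs $G=(U\uplus V,E)$, with parameter $k=|V|$, GENERAL FACTOR
>
> (1) belongs to FPT when every list on $U$ has at most one element;
>
> (2) is W[1]-hard when lists on $U$ may have two elements.

Their main theorem is (1), with running time $2^{k^2 2^k+k^2}(k+1)^{k2^k+k}\,n^{O(1)}$, where $n=|E|$. We give a simpler proof of it, which also yields the running time $2^k n^{O(1)}$. Section 3 contains a short proof of (2).

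The idea is as follows. Whether a given vector of degrees on $V$ can be realized is decided by classical Hall-type inequalities, one for each subset of $V$. The difficulty is that the lists may allow about $(n/k)^k$ vectors. We observe that if a vector satisfies the inequality for a set $S$, then some vertex of $S$ lies in no minimal violated subset of $S$. This makes an alternating sum vanish, and the resulting identity lets us count the vectors that satisfy all the inequalities.

Result (1) was motivated by constraint programming. An *extended global cardinality constraint* asks for an assignment of values to variables, each from its own domain, such that every value is used a permitted number of times. To model it, let $U$ be the variables and $V$ the values, join each variable to its domain, and give each variable the list $\{1\}$. Our algorithm therefore decides the consistency of such a constraint with $k$ values in time $2^k n^{O(1)}$.

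### 1.1 Related Work

The proof in [10] passes to a version of the problem with edge capacities. It contracts equivalent vertices of $U$, shows that solutions can be expanded again, and cancels cycles to obtain an acyclic solution. It then enumerates the set of saturated edges and a spanning forest, and solves each forest instance by reduction rules. None of these steps is needed here. We know of no simpler proof in the literature. Ganian, Ordyniak and Rahul [9] follow a similar route through acyclic solutions for group activity selection, and in 2026 Bojikian et al. [3] use the theorem with its original bound to compute degree-constrained spanning trees.

Our ingredients have well-known sources. Lemma 1 is Ore's criterion for bipartite factors [13]. Boehmer and Koana [2] also use Hall-type inequalities indexed by the subsets of the small side; they pass them to an integer program, in a setting where the permitted degrees form intervals. Sets of maximum excess, which we use in Lemma 2, are a standard tool of matching theory and also appear in recent work on lattice points of polymatroids [15].

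The recurrence was suggested by a formula of Derksen and Fink [5], which writes the indicator function of a polymatroid base polytope as a signed sum over chains of subsets. It also resembles the recurrences for parking functions of Kung and Yan [11]. Our proof relies on neither. Solving a decision problem by counting with inclusion–exclusion is an established method in exact algorithms [1].

### 1.2 Notation and Preliminaries

Graphs are finite and simple. We write $N(w)$ for the set of neighbors of a vertex $w$ and $d(w)$ for its degree. If $F$ is a set of edges, $d_F(w)$ counts the edges of $F$ at $w$. We call $F$ a *general $K$-factor* if $d_F(w)\in K(w)$ for all $w$.

For a set $S$ of vertices, $K_S=\prod_{v\in S}K(v)$ is the set of vectors $x=(x_v)_{v\in S}$ with $x_v\in K(v)$. In particular, $K_\emptyset$ consists of the empty vector. For $R\subseteq S$ we put $x(R)=\sum_{v\in R}x_v$.

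We use the max-flow min-cut theorem [8] in this form: in a network with non-negative integer capacities, the largest value of an integral flow equals the smallest capacity of a cut between source and sink.

A problem with parameter $k$ is *fixed-parameter tractable*, or in FPT, if it can be solved in time $g(k)$ times a fixed polynomial in the input size, for some computable $g$. See [6] for parameterized reductions and the class W[1].

## 2 Fixed-Parameter Tractability

In this section we prove result (1).

**Theorem 1** ([10]). *On bipartite graphs $G=(U\uplus V,E)$ with $|K(u)|\le 1$ for all $u\in U$,* GENERAL FACTOR *with parameter $|V|$ belongs to FPT.*

Fix an instance and put $k=|V|$ and $n=|E|$. While reading the input we reject if some list is empty, and otherwise discard all isolated vertices. Hence $|U|,k\le n$, and every $u\in U$ has a list $K(u)=\{c_u\}$. Every general $K$-factor has exactly $m=\sum_{u\in U}c_u$ edges.

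### 2.1 Feasible Degree Vectors

A factor can have at most

$$f(R)=\sum_{u\in U}\min\bigl(c_u,\ |N(u)\cap R|\bigr)$$

edges with an end in a set $R\subseteq V$. For $T\subseteq S\subseteq V$, we call a vector $x\in K_S$ *feasible on $T$* if $x(R)\le f(R)$ for all $R\subseteq T$. This property depends only on the coordinates of $x$ in $T$.

**Lemma 1** (Ore). *$G$ has a general $K$-factor if and only if some $x\in K_V$ with $x(V)=m$ is feasible on $V$.*

*Proof.* The degrees on $V$ of any general $K$-factor form a vector $x\in K_V$ with $x(V)=m$. Given a vector with these two properties, direct every edge from $V$ to $U$ and give it capacity 1. Add an arc of capacity $x_v$ from a source to each $v\in V$, and an arc of capacity $c_u$ from each $u\in U$ to a sink. A flow of value $m$ saturates all added arcs. So the integral flows of value $m$ correspond to the general $K$-factors with degrees $x$ on $V$.

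Consider the cuts whose source side meets $V$ in a given set $R$. A vertex $u\in U$ contributes $c_u$ to the capacity if it lies on the source side, and $|N(u)\cap R|$ otherwise. The smallest such cut therefore has capacity $m-x(R)+f(R)$. Thus an integral flow of value $m$ exists exactly when $x(R)\le f(R)$ for all $R\subseteq V$. □

For $v\notin R$, the increment $f(R\cup\{v\})-f(R)$ is the number of $u\in N(v)$ with $|N(u)\cap R|<c_u$. This number cannot increase when $R$ grows. For any $R,M\subseteq V$, adding the elements of $R\setminus M$ one at a time to both $M$ and $R\cap M$ therefore gives the submodular inequality

$$f(R\cup M)-f(M)\ \le\ f(R)-f(R\cap M). \tag{2.1}$$

### 2.2 An Irrelevant Vertex

**Lemma 2.** *Let $\emptyset\ne S\subseteq V$, and let $x\in K_S$ satisfy $x(S)\le f(S)$. Then there is a vertex $v\in S$ such that, for every $T\subseteq S\setminus\{v\}$, the vector $x$ is feasible on $T$ if and only if it is feasible on $T\cup\{v\}$.*

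*Proof.* Call $e(R)=x(R)-f(R)$ the *excess* of $R\subseteq S$, and let $M\subseteq S$ have maximum excess. Since $e(S)\le 0=e(\emptyset)$, we can choose $M\neq S$. Take any $v\in S\setminus M$.

Suppose that $x$ is feasible on $T$, and let $R\subseteq T\cup\{v\}$. Then

$$e(R)\ \le\ e(R\cap M)+e(R\cup M)-e(M)\ \le\ e(R\cap M)\ \le\ 0.$$

The first inequality follows from (2.1), the second from the choice of $M$, and the third from $R\cap M\subseteq T$. So $x$ is feasible on $T\cup\{v\}$. The converse holds by definition. □

### 2.3 Counting Feasible Vectors

We count vectors according to their coordinate sum, using polynomials in one variable $z$. For $v\in V$ and $S\subseteq V$ let

$$p_v=\sum_{i\in K(v)}z^i,\qquad\qquad A_S=\sum_{\substack{x\in K_S\\ x\text{ feasible on }S}}z^{x(S)}.$$

In particular, $A_\emptyset=1$.

**Lemma 3.** *For $\emptyset\neq S\subseteq V$, the polynomial $A_S$ is obtained from*

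$$B_S=\sum_{T\subsetneq S}(-1)^{|S\setminus T|+1}\,A_T\prod_{v\in S\setminus T}p_v \tag{2.2}$$

*by deleting all terms of degree greater than $f(S)$.*

*Proof.* By definition, $A_S$ has no term of degree greater than $f(S)$. Let $t\le f(S)$. For each $T\subseteq S$, the coefficient of $z^t$ in $A_T\prod_{v\in S\setminus T}p_v$ counts the vectors $x\in K_S$ with $x(S)=t$ that are feasible on $T$. Hence the coefficient of $z^t$ in $A_S-B_S$ is

$$\sum_{\substack{x\in K_S\\ x(S)=t}}\ \ \sum_{\substack{T\subseteq S\\ x\text{ feasible on }T}}(-1)^{|S\setminus T|}.$$

For each $x$, Lemma 2 splits the sets in the inner sum into pairs $T$, $T\cup\{v\}$. The two sets of a pair have opposite signs, so the sum is zero. □

### 2.4 The Algorithm

The algorithm evaluates the recurrence of Lemma 3.

1. Set $A_\emptyset=1$.
2. For each nonempty $S\subseteq V$, in order of increasing size, compute $B_S$ from (2.2) and delete its terms of degree greater than $f(S)$. Store the result as $A_S$.
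3. Answer YES if the coefficient of $z^m$ in $A_V$ is nonzero, and NO otherwise.

**Theorem 2.** *Let $G=(U\uplus V,E)$ be bipartite with $k=|V|$ and $n=|E|$, and let $|K(u)|\le1$ for all $u\in U$. The algorithm decides in time $3^k n^{O(1)}$ whether $G$ has a general $K$-factor.*

*Proof.* Step 2 is correct by Lemma 3, and step 3 by Lemma 1. The sums (2.2) have fewer than $3^k$ summands in total, one for each pair $T\subsetneq S\subseteq V$. Each summand requires at most $k$ multiplications of polynomials.

All polynomials that occur have degree at most $\sum_{v\in V}d(v)=n$. The coefficients of each product count vectors, and so are at most $|K_V|\le\prod_{v\in V}(d(v)+1)\le 2^n$. Thus the coefficients of all partial sums have absolute value at most $2^{k+n}$. Each operation on polynomials, like each evaluation of $f$, therefore takes time $n^{O(1)}$. □

This proves Theorem 1. It also implies both running-time bounds of [10], namely Theorem 2 and Corollary 1 of that paper. The standard summation method of Yates [14] gives a further improvement.

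**Corollary 1.** *The problem of Theorem 2 can be decided in time $2^k n^{O(1)}$.*

*Proof.* Let $V=\{v_1,\dots,v_k\}$, and let $B_{S,j}$ be the part of the sum (2.2) with $S\setminus T\subseteq\{v_1,\dots,v_j\}$. Then $B_{S,0}=B_{\emptyset,j}=0$ and $B_{S,k}=B_S$. If $v_j\notin S$, then $B_{S,j}=B_{S,j-1}$. Otherwise, with $S'=S\setminus\{v_j\}$,

$$B_{S,j}=B_{S,j-1}+p_{v_j}A_{S'}-p_{v_j}B_{S',j-1}.$$

The three terms collect the sets $T$ with $v_j\in T$, with $T=S'$, and with $T\subsetneq S'$, respectively. If we store these partial sums, step 2 needs only $O(k)$ operations on polynomials for each $S$. □

A factor can be constructed within the same bound. For each $v\in V$ in turn, replace $K(v)$ by a one-element sublist that keeps the answer YES. Then compute the flow of Lemma 1.

## 3 W[1]-Hardness

We now prove result (2), in the restricted form established in [10].

**Theorem 3** ([10]). *On bipartite graphs $G=(U\uplus V,E)$,* GENERAL FACTOR *with parameter $|V|$ is W[1]-hard, even if every list on $U$ has the form $\{0,r\}$ with $1\le r\le |V|$.*

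We reduce from the following W[1]-complete problem [6].

> CLIQUE
>
> *Instance:* A graph $H$ with vertex set $\{1,\dots,q\}$ and an integer $r\ge2$.
>
> *Parameter:* $r$.
>
> *Question:* Does $H$ have $r$ pairwise adjacent vertices?

We keep the basic selection gadget of [10], but avoid the double selection gadget by labeling the vertices of $H$ with a Sidon set. Sidon sets are used for a related hardness proof in [9], and the labels below are a variant of the construction of Erdős and Turán [7].

For $1\le a\le q$ put $\sigma(a)=(2q+1)a^2+a$. Dividing $\sigma(a)+\sigma(b)$ by $2q+1$ gives quotient $a^2+b^2$ and remainder $a+b$. These determine $ab$, so $\sigma(a)+\sigma(b)$ determines the multiset $\{a,b\}$.

Let $V$ consist of a vertex $s_i$ for each $1\le i\le r$ and a vertex $h_{ij}=h_{ji}$ for each pair $1\le i<j\le r$. Let $U$ be the disjoint union of sets $U_1,\dots,U_r$, each of size $\sigma(q)$. Join every vertex of $U_i$ to $s_i$ and to all $h_{ij}$ with $j\ne i$, so that it has degree $r$. The lists of the resulting graph $G$ are

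$$
\begin{aligned}
K(u)&=\{0,r\}\quad\text{for } u\in U,\\
K(s_i)&=\{\sigma(a):1\le a\le q\},\\
K(h_{ij})&=\{\sigma(a)+\sigma(b):ab\in E(H)\}.
\end{aligned}
$$

**Lemma 4.** *The instance $(G,K)$ has a solution exactly when $H$ contains a clique on $r$ vertices.*

*Proof.* An edge set $F$ respects the lists on $U$ exactly when it contains all or none of the edges at each $u\in U$. Let $y_i$ be the number of vertices of $U_i$ whose edges are all taken. The $y_i$ can be chosen independently in $\{0,\dots,\sigma(q)\}$, and we have $d_F(s_i)=y_i$ and $d_F(h_{ij})=y_i+y_j$.

The list of $s_i$ is respected exactly when $y_i=\sigma(a_i)$ for some vertex $a_i$ of $H$. Given this for all $i$, the property of $\sigma$ shows that the list of $h_{ij}$ is respected exactly when $a_ia_j\in E(H)$. So a general $K$-factor exists if and only if $H$ has pairwise adjacent, and hence distinct, vertices $a_1,\dots,a_r$. □

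The construction takes time polynomial in $q$ and $r$, and $|V|=r+\binom r2$. Theorem 3 follows.

## 4 Conclusion

The tractability theorem of Gutin et al. follows from Ore's criterion and one cancellation argument, and this reduces the dependence on $k$ from doubly exponential to $2^k$. Lemmas 2 and 3 use only that $f$ is submodular and $f(\emptyset)=0$. The same recurrence therefore counts the integer points of any polymatroid whose coordinates lie in prescribed lists.

The algorithm stores a polynomial for every subset of $V$, and we leave open whether single-exponential time is possible in polynomial space. Since it counts degree vectors rather than factors, it also does not directly handle edge costs. Finding a general factor of minimum cost under the same parameterization is a natural next problem.
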